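# A short proof of the factorization theorems for $\ell^\infty(X_k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the $\ell^\infty$-sum of Banach spaces $X_k$ with strategically reproducible bases, and let $T$ be an operator on $Z$ with large diagonal. Lechner, Motakis, Müller and Schlumprecht gave conditions under which the identity on $Z$, or on an infinite subsum of $Z$, factors through $T$. We give a short, self-contained proof of both of their main theorems. We first find a subspace on which $T$ is given by its matrix. After that, one strategy and one summable error matrix serve for both theorems. The factorization constant improves from $\lambda C^2K(\delta)$ to $\lambda CK(\delta)$.

## 1. Introduction

Fix real Banach spaces $X_k$, $k\in\mathbb N$, with normalized Schauder bases $(e_{(k,j)})_j$ and coordinate functionals $(e^*_{(k,j)})_j$. Put
$$Z=\ell^\infty(X_k:k\in\mathbb N),\qquad Z_\Gamma=\ell^\infty(X_k:k\in\Gamma)\quad(\Gamma\subset\mathbb N).$$
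All operators are bounded and linear. An operator $T$ on $Z$ has *large diagonal* if the numbers $|e^*_{(k,j)}(Te_{(k,j)})|$ are bounded away from zero. Lechner, Motakis, Müller and Schlumprecht [7] studied two problems about such a $T$.

**Problem 1.1.** When does the identity on $Z$ factor through $T$?

**Problem 1.2.** When is there an infinite set $\Gamma$ such that the identity on $Z_\Gamma$ factors through $T$?

Factorization in $\ell^\infty$-sums goes back to Lindenstrauss [9], and was developed by Capon [4], Bourgain [3], Wark [11] and Müller [10], among others. The approach of [7] rests on a two-player game introduced in [6]. It solves Problem 1.2 for strategically reproducible bases with uniform control of diagonal operators, and Problem 1.1 under an additional curvature assumption. Lechner and Speckhofer [8, Section 9] later extracted a diagonalization result from that proof. Recently Acuaviva [1] reduced operators on $\ell^\infty(X)$ to block diagonal form, under cotype or self-similarity assumptions, in order to prove primariness.

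The main difficulty is that an operator on $Z$ is not determined by its matrix. In [7] this leads to two strategies for Player I and two estimates of the error operator. For Problem 1.2, the set $\Gamma$ is extracted after the game, by two nested diagonal arguments. For Problem 1.1, Player I renews a tail subspace in every $X_k$ at every turn, and the infinite sums passing through $T$ are controlled by a further perturbation argument.

We remove the difficulty before the game begins. The game only produces finite combinations of coordinate functionals. So it is enough to control the countably many functionals $T^*e^*_{(k,j)}$, and these are known in advance. Their singular parts can be annihilated exactly and simultaneously (Lemma 4.1). Both theorems then follow from one diagonalization (Proposition 5.1), which is essentially the argument for a single space with a basis.

The ingredients have earlier sources. The almost disjoint family in Lemma 4.1(a) is used as in Whitley [12] and Kalton [5, Proposition 4]. The averaging in Lemma 4.1(b) is that of [7, Lemma 4.2]. The choice of signs goes back to Andrew [2]. The subspaces played in the game and the bound for the operator $B$ follow [6, Section 3]. Our contribution is the preliminary exact reduction, and the single argument that it permits. No result from these papers is assumed in the proof of the main theorems. Numbered references to [7] follow its arXiv version.

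## 2. Preliminaries

### 2.1. Review of strategic reproducibility

Let $T$ be an operator on a Banach space $F$. The identity on a Banach space $E$ *$M$-factors through $T$* if $I_E=BTA$ for some operators $A\colon E\to F$ and $B\colon F\to E$ with $\|A\|\|B\|\le M$. It *almost $M$-factors* through $T$ if it $M'$-factors through $T$ for every $M'>M$.

Two sequences are *impartially $C$-equivalent* if the norms of corresponding finite linear combinations differ by a factor of at most $\sqrt C$ in either direction. In the next two definitions, taken from [6], $(e_i)$ is a normalized basis of a Banach space $X$.

**Definition 2.1.** Let $K\colon(0,\infty)\to(0,\infty)$. The basis has the *$K$-diagonal factorization property* if, for all $\delta>0$, the identity on $X$ almost $K(\delta)$-factors through every bounded diagonal operator whose diagonal entries have modulus at least $\delta$.

**Definition 2.2.** The game $\operatorname{Rep}(C,\eta)$ opens with Player I splitting $\mathbb N$ into two sets $N_1,N_2$. Turn $j$ has three steps.

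1. Player I names $\eta_j>0$, a closed finite-codimensional subspace $W_j\subset X$, and a weak\*-closed finite-codimensional subspace $G_j\subset X^*$.
2. Player II names a finite set $E$, contained in $N_1$ or in $N_2$, and numbers $a_i,b_i\ge0$ with $|\sum_{i\in E}a_ib_i-1|<\eta$.
3. Player I names signs $(\theta_i)_{i\in E}$.

The turn produces
$$x_j=\sum_{i\in E}\theta_ia_ie_i,\qquad x_j^*=\sum_{i\in E}\theta_ib_ie_i^*.$$
Player II wins if $(x_j)$ and $(x_j^*)$ are impartially $(C+\eta)$-equivalent to $(e_j)$ and $(e_j^*)$, respectively, and
$$\operatorname{dist}(x_j,W_j)<\eta_j,\qquad \operatorname{dist}(x_j^*,G_j)<\eta_j\qquad(j\in\mathbb N).$$
The basis is *$C$-strategically reproducible* if Player II has a winning strategy for every $\eta>0$.

### 2.2. Curved arrays

**Definition 2.3** ([7]). The array $(e_{(k,j)})$ is *uniformly asymptotically curved* if
$$\lim_{N\to\infty}\ \sup_k\Big\|\frac1N\sum_{i=1}^N u_{(k,i)}\Big\|=0$$
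whenever $(u_{(k,i)})_i$ is, for each $k$, a normalized block basis of $(e_{(k,j)})_j$.

## 3. Standing hypotheses and statement of the main results

We write $z=(z_k)$ for vectors of $Z$. We regard $X_k$ and $Z_\Gamma$ as subspaces of $Z$, with canonical projections $P_k$ and $P_\Gamma$, and $X_k^*$ as a subspace of $Z^*$. Put $Y=c_0(X_k:k\in\mathbb N)$.

Fix a bijection $\nu\colon\mathbb N^2\to\mathbb N$ that is increasing in the second variable. If $n=\nu(k,j)$, we write $e_n$ for $e_{(k,j)}$, and likewise for all other arrays.

The hypotheses are those of [7]. There are $\lambda,C\ge1$ and $K\colon(0,\infty)\to(0,\infty)$ such that each basis $(e_{(k,j)})_j$

- **(i)** has basis constant at most $\lambda$;
- **(ii)** has the $K$-diagonal factorization property;
- **(iii)** is $C$-strategically reproducible.

Condition (iii) is called simultaneous strategic reproducibility in [7]. Note that (i) gives $\|e_n^*\|\le2\lambda$.

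**Theorem 3.1** (cf. [7, Theorem 3.6]). *Assume (i)–(iii), and let $T$ be an operator on $Z$ with $\inf_n|e_n^*(Te_n)|\ge\delta>0$. Let $\Omega_1,\Omega_2,\dots$ be infinite subsets of $\mathbb N$. Then there is a set $\Gamma\subset\mathbb N$, meeting every $\Omega_l$ in an infinite set, such that the identity on $Z_\Gamma$ almost $\lambda CK(\delta)$-factors through $T$.*

**Theorem 3.2** (cf. [7, Theorem 3.9]). *Assume (i)–(iii), and let $T$ be an operator on $Z$ with $\inf_n|e_n^*(Te_n)|\ge\delta>0$. If the array is uniformly asymptotically curved, then the identity on $Z$ almost $\lambda CK(\delta)$-factors through $T$.*

**Remark 3.3.** The statements in [7] read "$\lambda C^2K(\delta)$-factors", while the proof there concludes with "almost $\lambda C^2K(\delta)$-factors". Our theorems give the second assertion for every $C$, and the first for every $C>1$. For $C=1$ the word "almost" cannot be removed from either theorem; see Example 6.1.

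## 4. Removing the singular part of an operator

Call $s\in Z^*$ *singular* if it vanishes on $Y$. Such a functional is unaffected by changes in finitely many coordinates, so
$$|s(z)|\le\|s\|\limsup_k\|z_k\|.\tag{4.1}$$

Every $f\in Z^*$ satisfies $\sum_k|f(z_k)|\le\|f\|\|z\|$, as one sees by changing the signs of the $z_k$. Hence, for an operator $T$ on $Z$, the formula
$$s_n(z)=e_n^*(Tz)-\sum_{k}e_n^*(Tz_k)$$
defines bounded functionals. They vanish on each $X_k$ and are therefore singular. Put
$$\operatorname{Reg}(T)=\bigcap_n\ker s_n .$$
This is a subspace containing $Y$. On it, $T$ acts according to its matrix, in a coordinatewise version of the sense used in [1].

**Lemma 4.1.** *Let $T$ be an operator on $Z$.*

*(a) Given infinite sets $\Omega_l\subset\mathbb N$, there is a set $\Gamma$, meeting each of them in an infinite set, with $Z_\Gamma\subset\operatorname{Reg}(T)$.*

*(b) If the array is uniformly asymptotically curved, there are closed finite-codimensional subspaces $V_k\subset X_k$ with $\ell^\infty(V_k:k\in\mathbb N)\subset\operatorname{Reg}(T)$.*

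*Proof.* (a) Choose pairwise disjoint finite sets $F_i$ such that $F_i$ meets each of $\Omega_1,\dots,\Omega_i$. Take an uncountable family of infinite sets $M\subset\mathbb N$ with finite pairwise intersections. (Identify $\mathbb N$ with $\mathbb Q$, and take one strictly increasing sequence converging to each real number.) The sets $\Gamma_M=\bigcup_{i\in M}F_i$ also have finite pairwise intersections, and each meets every $\Omega_l$ in an infinite set.

Let $z^1,\dots,z^N$ lie in the unit balls of $N$ different spaces $Z_{\Gamma_M}$. Their supports are eventually disjoint, so (4.1) gives $\sum_is_n(z^i)\le\|s_n\|$. Therefore
$$\sum_M\big\|s_n|_{Z_{\Gamma_M}}\big\|\le\|s_n\|\qquad(n\in\mathbb N).$$
Thus, for all but countably many $M$, every $s_n$ vanishes on $Z_{\Gamma_M}$.

(b) For $m=(m_k)\in\mathbb N^{\mathbb N}$, let $V(m)$ be the $\ell^\infty$-sum of the closed spans $[e_{(k,j)}:j>m_k]$. We claim that for each singular $s$ and each $r>0$ there is an $m$ with $\|s|_{V(m)}\|\le r$.

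Otherwise the unit ball of every $V(m)$ contains a vector $z$ with $s(z)>r$. In a space of dimension at least two, each vector of the unit ball is the midpoint of two unit vectors. So we may assume that $\|z_k\|=1$ for all $k$ and, after a small perturbation, that each $z_k$ is finitely supported. Choosing $m$ each time beyond the previous supports, we obtain $z^1,z^2,\dots$ such that $s(z^i)>r$ and each $(z^i_k)_i$ is a normalized block basis. Then
$$r<s\Big(\frac1N\sum_{i=1}^Nz^i\Big)\le\|s\|\limsup_k\Big\|\frac1N\sum_{i=1}^Nz_k^i\Big\|\longrightarrow0\qquad(N\to\infty),$$
a contradiction.

Now choose $m^{n,i}$ with $\|s_n|_{V(m^{n,i})}\|\le1/i$, and put $m_k=\max_{n,i\le k}m_k^{n,i}$. For fixed $n$ and $i$, any $z\in V(m)$ lies in $V(m^{n,i})$ once finitely many of its coordinates are replaced by zero. Hence $|s_n(z)|\le\|z\|/i$. As $n$ and $i$ are arbitrary, $V(m)\subset\operatorname{Reg}(T)$. ∎

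## 5. Proof of Theorem 3.1 and Theorem 3.2

**Proposition 5.1.** *Assume (i)–(iii), and let $T$ be an operator on $Z$ with $\inf_n|e_n^*(Te_n)|\ge\delta>0$. Suppose that $\ell^\infty(V_k:k\in\mathbb N)\subset\operatorname{Reg}(T)$ for some closed finite-codimensional subspaces $V_k\subset X_k$. Then the identity on $Z$ almost $\lambda CK(\delta)$-factors through $T$.*

*Proof.* Let $0<\eta<1$ and $L=(K(\delta)+\eta)/(1-\eta)$, with $\eta$ so small that $2\lambda L\eta<1$. Put $\varepsilon_n=4^{-n}\eta$.

We act as Player I in one copy of $\operatorname{Rep}(C,\eta)$ for each $X_k$, against a winning strategy of Player II. Turn $j$ of game $k$ is played at time $n=\nu(k,j)$, and produces $x_n\in X_k$ and $x_n^*\in X_k^*$.

**Pregame.** In game $k$, split $\mathbb N$ according to the sign of $e^*_{(k,i)}(Te_{(k,i)})$.

**The turn at time $n=\nu(k,j)$.** Play
$$\begin{aligned}
W_n&=\{x\in V_k:\ x_m^*(Tx)=0\text{ for all }m<n\},\\
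G_n&=\{x^*\in X_k^*:\ x^*(Tx_m)=x^*(e_m)=0\text{ for all }m<n\},\\
\eta_n&=\varepsilon_n\Big/\Big(1+\sum_{m<n}\big(\|T^*x_m^*\|+\|Tx_m\|\big)\Big).
\end{aligned}$$
The move is legal, since $G_n$ is the annihilator of the finitely many vectors $P_kTx_m,\ P_ke_m\in X_k$.

Player II answers with $E$, $(a_i)$, $(b_i)$. The average of $x_n^*(Tx_n)$ over all choices of signs is
$$\sum_{i\in E}a_ib_i\,e^*_{(k,i)}(Te_{(k,i)}).$$
The diagonal entries in this sum have a common sign. So we can choose the signs $\theta_i$ so that $d_n=x_n^*(Tx_n)$ satisfies $|d_n|\ge(1-\eta)\delta$.

**Postgame.** Player II wins every game. Hence $\operatorname{dist}(x_{(k,j)},V_k)\le\varepsilon_{\nu(k,j)}$, and
$$|x_m^*(Tx_n)|,\quad|x_n^*(Tx_m)|,\quad|x_n^*(e_m)|\ \le\ \varepsilon_n\qquad(m<n).\tag{5.1}$$
In particular,
$$\sum_{m\ne n}|x_m^*(Tx_n)|\le\sum_n2(n-1)\varepsilon_n<\eta.\tag{5.2}$$

Define operators on $X_k$ by
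$$A_kx=\sum_je^*_{(k,j)}(x)\,x_{(k,j)},\qquad B_kx=\sum_jx^*_{(k,j)}(x)\,e_{(k,j)}.$$
Impartial equivalence gives $\|A_k\|\le\sqrt{C+\eta}$. For $f$ in the unit ball of $X_k^*$, it also gives
$$\Big\|\sum_{j\le N}f(e_{(k,j)})x^*_{(k,j)}\Big\|\le\sqrt{C+\eta}\,\Big\|\sum_{j\le N}f(e_{(k,j)})e^*_{(k,j)}\Big\|\le\lambda\sqrt{C+\eta}.$$
By duality, the partial sums of the series for $B_k$ are operators of norm at most $\lambda\sqrt{C+\eta}$. By (5.1) they converge at every basis vector, hence everywhere. Thus $Az=(A_kz_k)$ and $Bz=(B_kz_k)$ define operators on $Z$, with
$$\|A\|\|B\|\le\lambda(C+\eta),\qquad e_m^*\circ B=x_m^*.$$

**Reduction to a diagonal operator.** For $z\in Z$,
$$\operatorname{dist}(A_kz_k,V_k)\le2\lambda\|z\|\sum_j\varepsilon_{\nu(k,j)}\longrightarrow0\qquad(k\to\infty),$$
because $\sum_n\varepsilon_n<\infty$. Therefore
$$Az\in\ell^\infty(V_k:k\in\mathbb N)+Y\subset\operatorname{Reg}(T).$$
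Since $x_m^*$ is a finite combination of coordinate functionals, it follows that
$$e_m^*(BTAz)=x_m^*(TAz)=\sum_kx_m^*(TA_kz_k)=\sum_nx_m^*(Tx_n)\,e_n^*(z).\tag{5.3}$$
The last series converges absolutely by (5.2). Also by (5.2), the formula
$$Rz=\sum_{m\ne n}x_m^*(Tx_n)\,e_n^*(z)\,e_m$$
defines an operator on $Z$ with $\|R\|\le2\lambda\eta$.

By (5.3), the bounded operator $D=BTA-R$ satisfies $e_m^*(Dz)=d_me_m^*(z)$ for all $m$ and $z$. The $e_m^*$ separate the points of $Z$. Hence $Dz=(D_kz_k)$, where $D_k=D|_{X_k}$ is a bounded diagonal operator on $X_k$ whose diagonal entries have modulus at least $(1-\eta)\delta$.

**Factorization.** Apply (ii) to $D_k/(1-\eta)$. We obtain operators $S_k,S_k'$ on $X_k$ with $S'_kD_kS_k=I_{X_k}$, $\|S_k\|\le1$ and $\|S_k'\|\le L$. Let $S,S'$ be the corresponding coordinatewise operators on $Z$. Then
$$S'BTAS=I_Z+S'RS,\qquad\|S'RS\|\le2\lambda L\eta<1.$$
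Inverting $I_Z+S'RS$ shows that $I_Z$ factors through $T$ with constant
$$\frac{\lambda(C+\eta)L}{1-2\lambda L\eta},$$
which tends to $\lambda CK(\delta)$ as $\eta\to0$. ∎

*Proof of Theorem 3.1.* Take $\Gamma$ from Lemma 4.1(a). The operator $T_\Gamma=P_\Gamma T|_{Z_\Gamma}$ has diagonal entries of modulus at least $\delta$, and $\operatorname{Reg}(T_\Gamma)=Z_\Gamma$. Apply Proposition 5.1 to $T_\Gamma$, with $V_k=X_k$ for $k\in\Gamma$. The inclusion of $Z_\Gamma$ and the projection $P_\Gamma$ have norm one, so the constant is unchanged. ∎

*Proof of Theorem 3.2.* Apply Proposition 5.1 with the subspaces from Lemma 4.1(b). ∎

## 6. Final remarks and open questions

Nothing in this section is needed for the proofs above. We first justify the last sentence of Remark 3.3.

**Example 6.1.** Let $X_k=c_0$ for all $k$. The array is uniformly asymptotically curved, and (i)–(iii) hold with $\lambda=C=1$ and $K(\delta)=1/\delta$. For (iii), Player II answers each move with a single basis vector of sufficiently large index. Put
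$$u=\sum_n2^{-n}e_n,\qquad v=\sum_n2^{-n}e_n^*,\qquad\Delta z=\sum_n4^{-n}e_n^*(z)e_n,$$
and let $Tz=z-\Delta z+v(z)u$. All diagonal entries of $T$ equal $1$. We show that the identity on $c_0$ does not $1$-factor through $T$. The same then holds for the identity on any nonzero $Z_\Gamma$.

Suppose that $I_{c_0}=BTA$ with $\|A\|,\|B\|\le1$. Choose a normalized block basis $(y_n)$ of $c_0$ in $\ker(v\circ A)$, and signed coordinate functionals $y_n^*$ with $y_n^*(y_n)=1$. Put $z^n=Ay_n$ and $f_n=y_n^*\circ B$.

The vector $w=Tz^n=z^n-\Delta z^n$ satisfies $\|w_k\|<1$ for every $k$, while $f_n(w)=1\ge\|f_n\|$. Perturbing one coordinate of $w$ shows that $f_n$ vanishes on each $X_k$. So $f_n$ is singular, and $f_n(z^n)=1$ because $\Delta z^n\in Y$.

Now let $z_k=\sum_{m\le k}z_k^m$. All sums $\sum_{m\le k}\pm z^m$ have norm at most $1$. Hence $z=(z_k)\in Z$, and $\|2z_k^n-z_k\|\le1$ for $k\ge n$. By (4.1), $f_n(2z^n-z)\le1$. Thus $y_n^*(Bz)\ge1$ for all $n$, which is impossible for $Bz\in c_0$.

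**Remark 6.2.** Curvature enters the proof of Lemma 4.1(b) only through a $\limsup$ in $k$. So in Theorem 3.2 it suffices that the array become uniformly asymptotically curved after finitely many $X_k$ are removed.

Proposition 5.1 also applies in some cases without curvature. Question 2 of [7] asks about $\ell^\infty(L^{p_k})$ when $p_k\to\infty$ or $p_k\to1$, and we can settle the first case. We use one published fact: for $1\le p<\infty$, the normalized Haar basis of $L^p[0,1]$ satisfies (i)–(iii) with $\lambda=C=1$ and $K(\delta)=1/\delta$ (see [6, Remark 6.6] and [7, Example 7.1]).

**Corollary 6.3.** *Let $1\le p_k<\infty$ and $\liminf p_k>1$. Then the identity on $Z=\ell^\infty(L^{p_k}:k\in\mathbb N)$ factors through every operator $T$ with large diagonal with respect to the Haar bases.*

*Proof.* Fix $1<p<\liminf p_k$. For $t\in[0,1)$, let $I_k(t)$ be the dyadic interval of length $2^{-k}$ containing $t$. Let $Z(t)$ consist of those $z\in Z$ for which each $z_k$ is supported in $I_k(t)$.

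If $t_1,\dots,t_N$ are distinct and $z^i$ lies in the unit ball of $Z(t_i)$, then $z_k^1,\dots,z_k^N$ are disjointly supported for large $k$. By (4.1), $\sum_is_n(z^i)\le\|s_n\|N^{1/p}$. So for each $n$ and $r>0$, only finitely many $t$ satisfy $\|s_n|_{Z(t)}\|>r$. Consequently $Z(t)\subset\operatorname{Reg}(T)$ for some $t$, which we fix.

Let $I_k'$ be the left half of $I_k(t)$, and let $h_k$ be the normalized Haar function of $I_k(t)$, with coordinate functional $h_k^*$. Let $U_k\colon L^{p_k}\to L^{p_k}(I_k')$ be the isometry given by affine rescaling, and let $\Pi f=f-\int f$. Define
$$J_kf=\Big(\int f\Big)h_k+U_k\Pi f,\qquad Q_kf=h_k^*(f)\,\mathbf 1+\Pi U_k^{-1}(f|_{I_k'}).$$
Both operators have norm at most $3$. For a suitable injection $\sigma_k$ they satisfy
$$J_ke_{(k,j)}=e_{(k,\sigma_k(j))},\qquad e^*_{(k,j)}\circ Q_k=e^*_{(k,\sigma_k(j))}.$$
Let $J,Q$ be the corresponding coordinatewise operators on $Z$. Then $QTJ$ has large diagonal. Moreover $\operatorname{Reg}(QTJ)=Z$, because $J(Z)\subset Z(t)\subset\operatorname{Reg}(T)$. Apply Proposition 5.1 to $QTJ$ with $V_k=X_k$. ∎

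We do not know whether the corollary holds when $p_k\to1$. More generally, we leave open Question 1 of [7], which asks whether curvature can be omitted from Theorem 3.2.

## References

[1] A. Acuaviva, *Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces*, arXiv:2606.26417 (2026).

[2] A. D. Andrew, *Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$, $p>1$*, Studia Math. 65 (1979), 287–298.

[3] J. Bourgain, *On the primarity of $H^\infty$-spaces*, Israel J. Math. 45 (1983), 329–336.

[4] M. Capon, *Primarité de certains espaces de Banach*, Proc. London Math. Soc. (3) 45 (1982), 113–130.

[5] N. J. Kalton, *Spaces of compact operators*, Math. Ann. 208 (1974), 267–278.

[6] R. Lechner, P. Motakis, P. F. X. Müller and Th. Schlumprecht, *Strategically reproducible bases and the factorization property*, Israel J. Math. 238 (2020), 13–60; arXiv:1809.09423.

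[7] R. Lechner, P. Motakis, P. F. X. Müller and Th. Schlumprecht, *The factorization property of $\ell^\infty(X_k)$*, Math. Proc. Cambridge Philos. Soc. 171 (2021), 421–448; arXiv:1910.11188.

[8] R. Lechner and T. Speckhofer, *Factorization in Haar system Hardy spaces*, arXiv:2310.10572.

[9] J. Lindenstrauss, *On complemented subspaces of $m$*, Israel J. Math. 5 (1967), 153–156.

[10] P. F. X. Müller, *Two remarks on primary spaces*, Math. Proc. Cambridge Philos. Soc. 153 (2012), 505–523.

[11] H. M. Wark, *The $l^\infty$ direct sum of $L^p$ $(1<p<\infty)$ is primary*, J. London Math. Soc. (2) 75 (2007), 176–186.

[12] R. Whitley, *Projecting $m$ onto $c_0$*, Amer. Math. Monthly 73 (1966), 285–286.
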